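\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[in,headings]{fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defn}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\Hh}{{\mathbb H}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\dd}{{\mathfrak d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\vol}{vol}

\title[Profinite rigidity of two fibered 3-manifolds]{A short proof of the absolute profinite rigidity of two closed fibered hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

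\begin{abstract}
Cheetham-West showed, with computer assistance, that the fundamental groups of the $0$-surgeries on the knots $6_2$ and $6_3$ are determined among finitely generated, residually finite groups by their finite quotients. We give a short proof that treats the two groups together and can be checked by hand.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A finitely generated, residually finite group $G$ is called (absolutely) \emph{profinitely rigid} when, up to isomorphism, no other such group has profinite completion $\widehat G$.

\smallbreak\noindent The first lattices in $\PSL(2,\C)$ with this property were found by Bridson, McReynolds, Reid and Spitler \cite{BMRS}. Their method has two stages. Given $\Delta$ with $\widehat\Delta\cong\widehat G$, one uses the scarcity of representations of $G$ (Galois rigidity) to map $\Delta$ to an arithmetic lattice, and one then identifies the image. Bridson and Reid \cite{BR} gave a general treatment of the second stage, based on Liu's finiteness theorem \cite{Liu}. More recently Xu \cite{Xu} proved that lattices in $\PSL(2,\C)$ are distinguished from one another by their finite quotients. That theorem does not address arbitrary groups $\Delta$.

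\smallbreak\noindent Write $S^3_0(6_2)$ and $S^3_0(6_3)$ for the $0$-surgeries on the knots $6_2$ and $6_3$, and $\Gamma$ and $\Gamma'$ for their fundamental groups. We give a new proof of the main theorem of \cite{CW}.

\begin{theorem}[Cheetham-West]\label{main}
Let $G$ be $\Gamma$ or $\Gamma'$. Every finitely generated, residually finite group $\Delta$ with $\widehat\Delta\cong\widehat G$ is isomorphic to $G$.
\end{theorem}

\noindent The proof in \cite{CW} first recognizes the index $2$ subgroup of $G$, using \cite{BMRS} and \cite{BR}, and then enumerates the lattices that contain this subgroup with index $2$. It relies on calculations in Snap, SnapPy, Magma and Mathematica. Xu's theorem could replace the final enumeration, but it is a much deeper result and would leave the first stage in place.

\medbreak\noindent We keep the two stages and shorten both. A calculation in a three-dimensional space of matrices finds the relevant $\SL(2,\C)$ representations of $G$ (\S\ref{sec:galois}). The same calculation shows that the index $2$ subgroup generates a quaternion order $\calE$ of squarefree discriminant, and a crude volume estimate identifies $\pm G$ with the normalizer of $\calE$ in a norm one group (\S\ref{sec:arith}). We then recover $\calE$ from $\Delta$. This maps all of $\Delta$ into $G$, so there is no extension problem to solve (\S\ref{sec:transfer}). Finally, the homology of cyclic covers shows that the map is onto (\S\ref{sec:end}). We use no computer calculation, no theorem of \cite{BMRS,BR,CW,Liu,Xu}, and no virtual fibering or cohomological goodness.

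\medbreak\noindent Several of the ideas are borrowed. Passing between $G$ and $\Delta$ through bounded $\ell$-adic representations is the method of \cite[\S4]{BMRS}, and \S\ref{sec:transfer} is a self-contained version of it for orders. Fibrations are also exploited in the second stage of \cite{BMRS}. The congruence descriptions of the two index $2$ subgroups were obtained by computer in \cite{CW}, for $\Gamma'$ by comparing volumes. The appeal to Perlis's theorem, and the compact core and Hopf arguments of \S\ref{sec:end}, appear there too.

\section{Profinite Completions and Galois Rigidity}\label{sec:galois}

\noindent From now on $N$ is either of the two manifolds, $G=\pi_1N$, and $\Delta$ is a finitely generated, residually finite group with a fixed identification $\widehat\Delta=\widehat G$. Finite index subgroups of $G$ and $\Delta$ correspond when they have the same closure, and corresponding subgroups have isomorphic abelianizations. In particular $H_1(\Delta)\cong H_1(G)\cong\Z$. For any group $\Lambda$ with $H_1(\Lambda)\cong\Z$, let $\Lambda^{(j)}$ be the kernel of a surjection $\Lambda\to\Z/j\Z$. Then $G^{(j)}$ corresponds to $\Delta^{(j)}$.

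\begin{defn}
A representation of $G$ or $\Delta$ in $\SL(2,\C)$ is \emph{admissible} if it is irreducible on the index $2$ subgroup, or equivalently if the image of that subgroup spans $M_2(\C)$.
\end{defn}

\subsection{The two manifolds} We need the following standard facts.

\smallbreak\noindent (M1) The manifold $N$ is hyperbolic \cite{BW}, and its holonomy lifts to $\SL(2,\C)$ \cite{Cu}.

\smallbreak\noindent (M2) We have $\vol(N)<6.1$. Indeed, a hyperbolic two-bridge knot with $c$ crossings has a geometric ideal triangulation with $2(c-3)$ tetrahedra \cite{SW,GF}. Here $c=6$, each tetrahedron has volume less than $1.015$, and Dehn filling decreases volume \cite[Theorem 6.5.6]{Th}.

\smallbreak\noindent (M3) Both knots are fibered of genus $2$, so $G=F\rtimes\Z$ with $F$ a closed surface group of genus $2$. The action $\phi$ of the monodromy on $H_1(F)=\Z^4$ has the Alexander polynomial as its characteristic polynomial. This is $t^4-3t^3+3t^2-3t+1$ for $6_2$ and $t^4-3t^3+5t^2-3t+1$ for $6_3$ \cite{BZ}. For an eigenvalue $t$, the number $y=t+t^{-1}$ thus satisfies $y^2-3y+1=0$ or $y^2-3y+3=0$. Each equation has a root outside $[-2,2]$, so $\phi$ has infinite order.

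\smallbreak\noindent (M4) The knots are the two-bridge knots $\mathfrak b(11,3)$ and $\mathfrak b(13,5)$. Their groups are $\langle a,b\mid wa=bw\rangle$, where respectively
\[
w=abab^{-1}a^{-1}b^{-1}a^{-1}bab,\qquad w=aba^{-1}b^{-1}a^{-1}bab^{-1}a^{-1}b^{-1}ab.
\]
The longitudes are $w^*wa^{-4}$ and $w^*w$, where $*$ reverses a word \cite{Ri,BZ}.

\medbreak\noindent Put $u=b^{-1}wa^{-1}$ for $\Gamma$ and $u=w$ for $\Gamma'$. In both groups, (M4) gives
\begin{equation}\label{rel}
ua=bu,\qquad u^*u=1.
\end{equation}
In terms of the operations $T(v)=avb$ and $U(v)=bva$,
\begin{equation}\label{nest}
u=U^{-1}TUTU^{-1}T^{-1}(1)\ \text{ for }\Gamma,\qquad
u=TUT^{-1}U^{-1}T^{-1}U(1)\ \text{ for }\Gamma'.
\end{equation}
Note that $u^*$ is also the word obtained from $u$ by exchanging $a$ and $b$.

\subsection{The admissible representations of $G$}
Given a representation in $\SL(2,\C)$, write $a,b$ also for the images of the generators, and set
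\[
x=\tr a=\tr b,\qquad z=x^2,\qquad r=\tr(ab),\qquad s=r-1,\qquad q=\tr(ab^{-1})-2.
\]
The usual trace identities give $z=s+q+3$ and $\tr[a,b]-2=(1-s)q$, together with
\begin{equation}\label{CH}
a^2=xa-1,\qquad b^2=xb-1,\qquad ab+ba=x(a+b)-(q+2).
\end{equation}
The following lemma is the form of Galois rigidity that we need.

\begin{lemma}\label{chars}
Every admissible representation of $G$ satisfies
\begin{align*}
s^3+s^2-1&=0, & q&=-s-s^{-1}, & z&=3-s^{-1} &&\text{if }G=\Gamma,\\
s^2-s+1&=0, & q&=2-s, & z&=5 &&\text{if }G=\Gamma'.
\end{align*}
\end{lemma}

\begin{proof}
By irreducibility, $q\ne0$ and $1,a,b,ab$ is a basis of $M_2(\C)$. Also $x\neq0$, since otherwise $a^2=b^2=-1$ and the image of $G^{(2)}=\langle a^2,b^2,ab\rangle$ is abelian. So $1,ab,ba$ are linearly independent, by \eqref{CH}. Write $(\alpha,\beta,\gamma)$ for $\alpha+\beta\,ab+\gamma\,ba$, and put $\kappa=1-sq$. We have $T(1)=ab$ and $T(ba)=(ab)^2=r\,ab-1$, while $T(ab)=(xa-1)(xb-1)$ is evaluated by \eqref{CH}. The result is
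\begin{align*}
T(\alpha,\beta,\gamma)&=\bigl(-(q+1)\beta-\gamma,\ \ \alpha+(r+q+1)\beta+r\gamma,\ \ -\beta\bigr),\\
T^{-1}(\alpha,\beta,\gamma)&=\bigl(r\alpha+\beta+\kappa\gamma,\ \ -\gamma,\ \ (q+1)\gamma-\alpha\bigr).
\end{align*}
The formulas for $U^{\pm1}$ are the same, with the last two coordinates exchanged in both input and output.

By \eqref{nest} we can write $u=(\alpha,\beta,\gamma)$, and then $u^*=(\alpha,\gamma,\beta)$. As $u+u^*=u+u^{-1}$ is scalar, $\beta+\gamma=0$. The identities $aba-bab=s(a-b)$ and $ba^2-b^2a=a-b$ give $0=ua-bu=(\alpha+s\beta+\gamma)(a-b)$. Hence
\[
u=\nu v_0,\qquad\text{where }v_0=(1-s,1,-1)\text{ and }\nu\ne0.
\]

For $\Gamma$, we compute $U(u)$ from \eqref{nest}:
\begin{align*}
(1,0,0)&\xrightarrow{T^{-1}}(r,0,-1)\xrightarrow{U^{-1}}(r^2-1,-r,0)\xrightarrow{T}\bigl(r(q+1),\,-1-r(q+1),\,r\bigr)\\
&\xrightarrow{U}\bigl(1,\,-r,\,r(\kappa+q)\bigr)\xrightarrow{T}(rsq,\,-s-rs^2q,\,r).
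\end{align*}
This must equal $\nu U(v_0)=\nu(q,1,-s-q)$. The first coordinate gives $\nu=rs$, so $r,s\neq0$. The third gives $sq=-1-s^2$. The second gives $1+r+rsq=0$, that is, $rs^2=1$.

For $\Gamma'$, we compute $U^{-1}T^{-1}(u)$ and $U^{-1}T^{-1}(v_0)$, writing $D=s^2+q-sq$:
\begin{align*}
(1,0,0)&\xrightarrow{U}(0,0,1)\xrightarrow{T^{-1}}(\kappa,-1,q+1)\xrightarrow{U^{-1}}(s\kappa+q+1,\,-\kappa-q-1,\,1)\\
&\xrightarrow{T^{-1}}\bigl(r+(rs-1)\kappa,\,-1,\,-s\kappa\bigr),\\
v_0&\xrightarrow{T^{-1}}(1-s^2+sq,\,1,\,s-q-2)\xrightarrow{U^{-1}}(2s-rD,\,D,\,-1).
\end{align*}
The last two coordinates give $\nu=s\kappa$ and $\nu D=-1$. The first then gives $(rs-1)\kappa=2s^2\kappa$, so $s^2-s+1=0$. Now $D=s^2(1-q)$ and $s^3=-1$, so $\nu D=-1$ becomes $(1-sq)(1-q)=1$. As $q\neq0$, we get $q=1+s^{-1}=2-s$.

In both cases the value of $z$ follows from $z=s+q+3$.
\end{proof}

\section{Constructing a Homomorphism from $\Delta$ to $G$}

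\subsection{The arithmetic structure of $G$}\label{sec:arith}
We first recall four classical facts; see \cite[Chapters 14, 23, 28 and 39]{Vo}. Let $B$ be a quaternion algebra over a number field $k$ of discriminant $d_k$, and let $\calE$ be an order in $B$ whose reduced discriminant $\dd$ is squarefree. Such an order is an Eichler order. A superscript $1$ denotes the elements of reduced norm one.

\smallbreak\noindent (Q1) The algebra $B$ is determined by its ramified places, and their number is even.

\smallbreak\noindent (Q2) For a prime $\pp$, if an element of $B_\pp^\times$ normalizes $\calE_\pp$ and its reduced norm has even valuation, then it lies in $k_\pp^\times\calE_\pp^\times$.

\smallbreak\noindent (Q3) If $k$ has a complex place and narrow class number one, then all orders in $B$ of reduced discriminant $\dd$ are conjugate.

\smallbreak\noindent (Q4) If $k$ has exactly one complex place and $B$ ramifies at every real place, then $\calE^1/\{\pm1\}$ is a lattice in $\PSL(2,\C)$ of covolume
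\[
\frac{|d_k|^{3/2}\,\zeta_k(2)}{(4\pi^2)^{[k:\Q]-1}}\prod_{\pp\mid\dd}(\Nm\pp\pm1),
\]
with the minus sign at the primes where $B$ ramifies.

\medbreak\noindent Identify $G$ with a lift of its holonomy. This representation is admissible, and from now on $x,z,s,q$ refer to it. Put
\[
k=\Q(s),\qquad R=\Z[s],\qquad K=k(x),\qquad n=[K:\Q].
\]
Lemma \ref{chars} gives the following values.
\[
\begin{array}{c|cccc}
 & [k:\Q] & d_k & |\Nm z| & |\Nm q|\\ \hline
\Gamma & 3 & -23 & 23 & 5\\
\Gamma' & 2 & -3 & 25 & 3
\end{array}
\]
In both cases $R$ is the ring of integers of $k$, the elements $s$ and $1-s$ are units, and $(z)$ and $(q)$ are distinct primes. In particular $z$ is not a square, so $n=2[k:\Q]\le6$. An irreducible representation of $G$ is determined up to conjugacy by the pair $(x,s)$, so Lemma \ref{chars} shows that
\begin{equation}\label{count}
G\text{ has at most $n$ conjugacy classes of admissible representations.}
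\end{equation}

\begin{lemma}\label{field}
The field $k$ has narrow class number one, and it is the only subfield of $K$ isomorphic to $k$. Each of $(z)$ and $(q)$ is the only prime of its local degree above its residue characteristic.
\end{lemma}

\begin{proof}
The Minkowski bound is less than $2$ and $k$ has at most one real place, which gives the first claim. For $\Gamma'$, the field $k=\Q(\sqrt{-3})$ is Galois and has one prime above each of $3$ and $5$.

For $\Gamma$, at the real place of $k$ we have $1/2<s<1$, so $1<z<2$ and $K$ has a real embedding. Two distinct copies of $k$ in $K$ would generate the Galois closure of $k$, which has no real embedding. Finally, $t^3+t^2-1$ factors into irreducibles as $(t+2)(t^2-t+2)$ modulo $5$ and as $(t-8)(t-7)^2$ modulo $23$. So the local degrees above each of these primes are $1$ and $2$.
\end{proof}

\noindent Let $\calE$ be the subring of $M_2(\C)$ generated by $G^{(2)}$. It contains $ab$, $xa=a^2+1$, $xb=b^2+1$ and $r=ab+(ab)^{-1}$. Conversely, the rules \eqref{CH}, $a^{-1}=x-a$ and $b^{-1}=x-b$ preserve the parity of the total degree in $x,a,b$. They therefore reduce every word of even length to an $R$-combination of $1,xa,xb,ab$. Hence
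\[
\calE=R\oplus R\,xa\oplus R\,xb\oplus R\,ab
\]
is an order in the quaternion algebra $B=\Q\calE$ over $k$. The ring $\calO=\calE+\calE a$ generated by $G$ spans the quaternion algebra $A=B\oplus xB=B\otimes_kK$ over $\Q$.

The trace form has determinant $-(\tr[a,b]-2)^2$ on the basis $1,a,b,ab$. So the reduced discriminant of $\calE$ is generated by $x^2(1-s)q$, and is the squarefree ideal
\[
\dd=(z)(q).
\]

\begin{prop}\label{norm}
Every element of $A^1$ that normalizes $\calE$ lies in $\pm G$.
\end{prop}

\begin{proof}
We first show that $\calE^1=\pm G^{(2)}$. The elements $a^2-a^{-2}$ and $ab-ba$ of $B$ anticommute, and their squares are $z(z-4)$ and $(1-s)q$. For $\Gamma$, both squares are negative at the real place, so $B$ ramifies there. The given embedding $k\subset\C$ is then not real, because $G^{(2)}$ is infinite and discrete. For $\Gamma'$ there is no real place. Thus (Q4) applies. Since $\zeta_k(2)>1$, the covolume of $\calE^1$ exceeds
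\[
\frac{23^{3/2}\cdot22\cdot4}{(4\pi^2)^2}>6.2\ \text{ for }\Gamma,\qquad
\frac{3^{3/2}\cdot24\cdot2}{4\pi^2}>6.2\ \text{ for }\Gamma'.
\]
By (M2), the covolume of $G^{(2)}$ is less than $12.2$. So $\pm G^{(2)}$ has index less than $2$ in $\calE^1$.

Now let $g\in A^1$ normalize $\calE$. By the Skolem--Noether theorem, $g=\lambda h$ with $\lambda\in K^\times$ and $h\in B^\times$. Taking determinants gives $\lambda^2\in k$, so $\lambda\in k\cup xk$. As $xa\in B$, one of $g$ and $ga$ lies in $B^1$. This element normalizes $\calE$, so by (Q2) it lies in $\calE_\pp^\times$ for every $\pp$. It therefore belongs to $\calE^1=\pm G^{(2)}$.
\end{proof}

\subsection{Recovering the order from $\Delta$}\label{sec:transfer}
For a rational prime $\ell$ and a ring $X$, write $X_\ell=X\otimes\Z_\ell$. We fix a field embedding $\Q_\ell\subset\C$ for each $\ell$.

\begin{lemma}\label{countD}
The group $\Delta$ has at most $n$ conjugacy classes of admissible representations.
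\end{lemma}

\begin{proof}
Suppose there are $n+1$ of them. Their matrix entries generate a finitely generated subring of $\C$, and every such ring embeds in $\Z_\ell$ for some $\ell$ \cite{Ca}. We obtain $n+1$ representations $\Delta\to\SL(2,\Z_\ell)$ with distinct characters, in each of which $\Delta^{(2)}$ spans $M_2(\Q_\ell)$. They extend continuously to $\widehat\Delta=\widehat G$. By density, their restrictions to $G$ are admissible and have distinct characters. This contradicts \eqref{count}.
\end{proof}

\begin{lemma}\label{local}
There are a $\Q$-algebra $\tilde A$, a homomorphism $\rho:\Delta\to\tilde A^\times$, and isomorphisms $\iota_\ell:\tilde A_\ell\to A_\ell$ for all primes $\ell$, such that:
\begin{enumerate}
\item the elements of $\iota_\ell\rho(\Delta)$ have reduced norm one;
\item the ring $\tilde\calE$ generated by $\rho(\Delta^{(2)})$ is a finitely generated $\Z$-module, and $\iota_\ell(\tilde\calE_\ell)=\calE_\ell$.
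\end{enumerate}
\end{lemma}

\begin{proof}
The inclusion of $G$ in the profinite group $\calO_\ell^1$ extends to $\widehat G$. Let $\rho_\ell$ be the restriction of this extension to $\Delta$. Every $\Z_\ell$-submodule of $\calO_\ell$ is closed, so by density $\rho_\ell(\Delta)$ spans $\calO_\ell$ and $\rho_\ell(\Delta^{(2)})$ spans $\calE_\ell$ over $\Z_\ell$. Since $A_\ell\otimes_{\Q_\ell}\C\cong M_2(\C)^n$, we get a surjection
\[
\C\Delta\longrightarrow M_2(\C)^n.
\]
Its $n$ components are admissible because $B$ spans each factor, and they are pairwise non-conjugate by surjectivity. By Lemma \ref{countD}, its kernel $J$ is the common kernel of \emph{all} admissible representations of $\Delta$. Thus $J$ is independent of $\ell$ and is invariant under $\mathrm{Aut}(\C)$. By this invariance, $J$ is spanned by $J_0=J\cap\Q\Delta$.

Put $\tilde A=\Q\Delta/J_0$, and let $\rho$ be the natural map. Then $\tilde A$ is semisimple of dimension $4n$. Each $\rho_\ell$ induces a surjection $\iota_\ell:\tilde A_\ell\to A_\ell$, which is an isomorphism by dimension. This gives (1).

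An element of the ring generated by $\rho(\Delta)$ is sent into $\calO_\ell$ by every $\iota_\ell$. Its trace in the regular representation of $\tilde A$ is therefore a rational number lying in every $\Z_\ell$, hence an integer. Choose a $\Q$-basis of $\tilde A$ in $\rho(\Delta)$. The trace form is nondegenerate, so the ring lies in the $\Z$-span of the dual basis. Thus $\tilde\calE$ is a finitely generated $\Z$-module. Finally, $\iota_\ell(\tilde\calE_\ell)$ is the $\Z_\ell$-span of $\rho_\ell(\Delta^{(2)})$, which is $\calE_\ell$.
\end{proof}

\begin{prop}\label{map}
There is a homomorphism $\Delta\to G$ with non-abelian image.
\end{prop}

\begin{proof}
Let $\tilde B=\Q\tilde\calE$, and let $\tilde K$ and $\tilde k$ be the centers of $\tilde A$ and $\tilde B$. Each $\iota_\ell$ carries $\tilde B_\ell,\tilde K_\ell,\tilde k_\ell$ onto $B_\ell,K_\ell,k_\ell$. It follows that $\tilde k\subset\tilde K$ and $\tilde A=\tilde B\otimes_{\tilde k}\tilde K$.

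It also follows that $\tilde K$ is a product of number fields with the same zeta function as $K$. The order of the pole at $1$ counts the factors, so $\tilde K$ is a field. A number field of degree at most $6$ is determined by its zeta function \cite{Pe}, so $\tilde K\cong K$. In the same way $\tilde k\cong k$. Identify $\tilde K$ with $K$; by Lemma \ref{field}, this identifies $\tilde k$ with $k$. Then $\tilde B$ is a quaternion algebra over $k$, and $\tilde\calE$ is an $R$-order in it, since $R_\ell\subset\tilde\calE_\ell$ for all $\ell$.

The isomorphism $\iota_\ell$ permutes the factors of $k_\ell=\prod_{\pp\mid\ell}k_\pp$ and preserves their degrees. So there is a permutation $\pp\mapsto\pp'$ of the primes of $k$ with ring isomorphisms $\tilde\calE_\pp\cong\calE_{\pp'}$, and by Lemma \ref{field} it fixes $(z)$ and $(q)$. Hence $\tilde\calE$ has reduced discriminant $\dd$, and $\tilde B$ and $B$ ramify at the same finite places. As $k$ has at most one real place, (Q1) gives a $k$-isomorphism $\tilde B\cong B$. By (Q3) we may choose it to carry $\tilde\calE$ onto $\calE$. Extend it $K$-linearly to identify $\tilde A$ with $A$.

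Now $\rho$ maps $\Delta$ into $A^1$, and the normal subgroup $\Delta^{(2)}$ has image generating the ring $\calE$. So $\rho(\Delta)$ is non-abelian and normalizes $\calE$. By Proposition \ref{norm}, it lies in $\pm G=G\times\{\pm1\}$. Projection to $G$ gives the required homomorphism.
\end{proof}

\section{Profinite Rigidity of $\pi_1(S^3_0(6_2))$ and $\pi_1(S^3_0(6_3))$}\label{sec:end}

\begin{prop}\label{onto}
Every homomorphism $f:\Delta\to G$ with non-abelian image is surjective.
\end{prop}

\begin{proof}
Let $L=f(\Delta)$, so that $H_1(L)$ is cyclic. Suppose $L$ has infinite index in $G$. By Scott's core theorem \cite{Sc}, $L$ is the fundamental group of a compact, irreducible submanifold $C\subset\Hh^3/L$ with non-empty boundary. Since $L$ is non-abelian and contains no $\Z^2$, no component of $\partial C$ is a sphere or a torus. Duality then gives $b_1(L)\ge\frac12 b_1(\partial C)\ge2$, a contradiction.

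So $L$ has finite index. Then $L\cap F$ is a closed surface group of genus $g=1+[F:L\cap F]$, and $L/(L\cap F)\cong\Z$ is the abelianization of $L$. Consequently $f(\Delta^{(j)})=L^{(j)}$, and for every $j$
\begin{equation}\label{quot}
H_1(L^{(j)})\ \text{ is a quotient of }\ H_1(\Delta^{(j)})\cong H_1(G^{(j)})\cong\Z\oplus\operatorname{coker}(\phi^j-I).
\end{equation}
The group on the right is generated by five elements. On the other hand, if the $j$-th power of the monodromy of $L$ acts trivially on $H_1(L\cap F;\Z/2\Z)$, then $H_1(L^{(j)})$ maps onto $(\Z/2\Z)^{2g+1}$. Hence $g=2$ and $F\subset L$. In other words, $L=G^{(d)}$ for some $d\ge1$.

Observe that $H_1(G^{(j)})$ maps onto $(\Z/m\Z)^5$ exactly when $\phi^j\equiv I\pmod m$. Since $L^{(j)}=G^{(dj)}$, it follows from \eqref{quot} that
\[
\phi^{dj}\equiv I\pmod m\quad\Longrightarrow\quad\phi^j\equiv I\pmod m
\]
for all $j,m\geq1$. Choose $j$ with $\phi^j\equiv I\pmod d$. By (M3), $\phi^j\ne I$, so the entries of $\phi^j-I$ have a positive greatest common divisor $e$, and $d$ divides $e$. The binomial theorem gives $\phi^{dj}\equiv I\pmod{de}$. Therefore $\phi^j\equiv I\pmod{de}$, which forces $d=1$.
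\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{map} and \ref{onto} give a surjection $f:\Delta\to G$. The induced map $\widehat\Delta\to\widehat G=\widehat\Delta$ is a continuous surjective endomorphism of a finitely generated profinite group, so it is injective \cite[Proposition 2.5.2]{RZ}. Since $\Delta$ is residually finite, $f$ is injective as well.
\end{proof}

\end{document}
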